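# The dynamics of a large random neuronal network is enclosed by its equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica calculations and simulations suggest that the chaotic attractor of a balanced threshold-linear network lies in the region occupied by its equilibria. We prove a confinement theorem of this kind for every coupling strength above the transition. Exponentially many equilibria form the rim of a spherical cap, and a trajectory started independently of the couplings enters the convex hull of that cap. The proof assumes neither replica symmetry nor stationarity. In the chaotic steady state, the overlap with these equilibria solves a scalar equation, the inclusion is strict, and the two centroids are never collinear. Near the transition, almost all equilibria of the network lie on the rim. The attractor then has 5/6 of the rim's radius and is displaced from its center by 0.221 of that radius.

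---

High-dimensional chaotic systems often have an enormous number of unstable equilibria, and one would like to know whether these determine where the system moves. The motion is usually studied by dynamical mean-field theory (DMFT) [2,3], and the equilibria by the Kac–Rice formula [4]. Neither method, used alone, gives the position of one object relative to the other.

Most progress has been made on counting. The mean number of equilibria is known rigorously for sigmoidal networks [5], concentration has been proved for a spherical model [6], and typical numbers have been computed with replicas [7,8]. Comparisons with DMFT show that typical equilibria and the attractor have different order parameters [9,10].

Yang, La Camera and Mongillo [1] argued that, in a balanced network, the attractor nevertheless lies inside a spherical cap of equilibria. They compared two opening angles, one from a replica-symmetric calculation and one from DMFT, over a finite range of couplings. The angles are measured about different axes, however, so the comparison does not imply inclusion. The alignment of the axes was examined only in simulations with 200 neurons.

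In this letter, we compute the missing overlap and prove inclusion at all couplings above the transition. The proofs are in the Supplemental Material.

The network is that of [1]:
$$\dot x_i=-x_i+\sqrt N+\frac1{\sqrt N}\sum_j w_{ij}\phi_j,\qquad \phi_j=(x_j)_+ .\tag{1}$$
The $w_{ij}$ are independent Gaussians with mean $-1$ and variance $\sigma^2$, and $\sigma>\sqrt2$ throughout. Put $G_{ij}=(w_{ij}+1)/(\sigma\sqrt N)$. Scalar products are normalized: $x\cdot y=N^{-1}\sum_i x_iy_i$ and $|x|^2=x\cdot x$. "With high probability" (whp) refers to $N\to\infty$.

For standard Gaussians $Z,Z'$ with correlation $\rho$, let
$$M_k(u)=\mathbb E\big[(Z-u)^k;\,Z>u\big],\qquad W(\rho;u,u')=\mathbb E\,(Z-u)_+(Z'-u')_+ .$$
The static solution of DMFT is given by
$$\sigma^2M_2(u_S)=1,\quad f_S=M_0(u_S),\quad a_S=1/M_1(u_S),\quad Q_S=a_S^2/\sigma^2 .$$
Since $u_S>0$ and $M_2=M_0-uM_1$, the number $\eta=\sigma^2f_S-1$ is positive.

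The function $g(\rho)=\sigma^2W(\rho;u_S,u_S)$ is increasing and strictly convex, with $g(0)>0$, $g(1)=1$ and $g'(1)=1+\eta$. It therefore has exactly one fixed point $\rho_S\in(0,1)$. We set
$$q_S=\rho_SQ_S,\qquad \zeta(f)=\tfrac12\int_0^f\log_+(\sigma^2s)\,ds .$$

Consider the equilibria whose standardized inputs $G\phi/|\phi|$ have a standard Gaussian histogram, with tolerances specified in Sec. I. We call this set the *shell*, and write $P_S$ for its size and $\bar\phi$ for its centroid. It corresponds to the point where the quenched and annealed replica calculations meet in [7]. We first confirm that it is present in a typical network.

**Theorem 1.** *In probability, $N^{-1}\log P_S\to\zeta(f_S)>0$. Every member of the shell has $|\phi|^2=Q_S+o(1)$. For each $\tau>0$, whp all but an exponentially small fraction of pairs have overlap within $\tau$ of $q_S$.*

Thus $|\bar\phi|^2\to q_S$, and the shell concentrates on a sphere with center $\bar\phi$ and radius $R=\sqrt{Q_S-q_S}$. This sphere is the rim of the solid cap
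$$\mathcal K=\{\phi:\ |\phi|^2\le Q_S,\ \ \phi\cdot\bar\phi\ge q_S\}.$$
Our main result is that $\mathcal K$ absorbs the dynamics.

**Theorem 2.** *For every $\sigma>\sqrt2$ and $x_{\max},\tau>0$ there is a time $T_0$ with the following property. Let $T>T_0$, and let $x(0)$ be independent of the couplings, with $|x(0)|\le x_{\max}$. Then whp*
$$|\phi(t)|^2\le Q_S+\tau,\qquad \phi(t)\cdot\bar\phi\ge q_S-\tau\qquad\text{for all }t\in[T_0,T].\tag{2}$$

Up to the tolerance $\tau$, it follows that $|\phi(t)-\bar\phi|\le R$. It also follows that every late time average of $\phi$ has squared norm at least $q_S$. The equilibria therefore bound the spatial heterogeneity of the mean rates from below, as proposed in [1].

The mechanism is a comparison principle. A moving state averages its input over time, so its input variance cannot exceed the static one. Because balance fixes the mean rate, a smaller variance then increases the overlap with the shell.

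In a steady state we can locate the dynamics exactly. As in [1], we now take the following for granted.

**(H)** As $N\to\infty$, $\phi(t)\cdot\phi(t+s)$ has a deterministic limit in probability. As $t\to\infty$, this limit tends to a function $C(s)$ with $Q_D=C(0)>q_D=C(\infty)$.

Define $u_D$ by $Q_D=M_2(u_D)/M_1(u_D)^2$, and put $a_D=1/M_1(u_D)$.

**Theorem 3.** *Under (H), as $N\to\infty$ and then $t\to\infty$, the overlap $\phi(t)\cdot\bar\phi$ tends in probability to $q_\times=a_Sa_D\rho_\times/\sigma^2$. Here $\rho_\times$ is the smallest positive solution of*
$$\rho=\sigma^2W(\rho;u_S,u_D).\tag{3}$$
*For every $\sigma>\sqrt2$,*
$$q_S<q_\times<\sqrt{q_Sq_D}<q_D<Q_D<Q_S.\tag{4}$$
*Let $y=0.9336\ldots$ be the largest root of $y^2-y^3=25/432$. As $\sigma\downarrow\sqrt2$,*
$$\frac{\sqrt{Q_D-q_D}}{R}\to\frac56,\qquad \frac{\sqrt{q_S+q_D-2q_\times}}{R}\to\sqrt{2y^2-\tfrac{61}{36}}\approx0.221 .\tag{5}$$

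The first and last inequalities in (4) put the attractor strictly inside $\mathcal K$. The second shows that its centroid is never collinear with $\bar\phi$. The numerators in (5) are the radius of the attractor and the distance between the two centroids. The misalignment is therefore comparable to the size of the cap, even at the onset of chaos.

Near onset, the rim also describes the whole population of equilibria. Let $P_{\mathbf w}$ be their total number and $\varepsilon=\sigma-\sqrt2$.

**Theorem 4.** *Fix $\tau>0$. For sufficiently small $\varepsilon$, whp*
$$N^{-1}\log P_{\mathbf w}=\varepsilon^2/16+O(\varepsilon^{7/3}),$$
*and all but an exponentially small fraction of all equilibria satisfy $\big||\phi|^2-Q_S\big|\le\tau R^2$ and $|\phi\cdot\bar\phi-q_S|\le\tau R^2$.*

In summary, an explicit family of equilibria bounds the region explored by the network at every coupling above the transition.

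These results have three limitations. As in DMFT, $N\to\infty$ is taken before $t\to\infty$. Hypothesis (H), used only in Theorem 3, is not proved here. Finally, our cap is that of the shell, whereas [1] considers the equilibria with the same norm as the attractor. We do not establish the replica formula for that family, or for the total complexity far from onset. It would be interesting to know whether a comparison principle survives for partially symmetric couplings, where each neuron also feels its own past.

---

# Supplemental Material

## I. The model

Equation (1) reads
$$\dot x=-x+\sqrt N(1-\phi\cdot\mathbf 1)\mathbf 1+\sigma G\phi .$$
Whp $\|G\|\le3$. The *histogram* of a finite list of vectors is the joint empirical law of their coordinates, and we compare histograms in the Wasserstein distance $W_2$. We write $\gamma$ for the standard Gaussian measure on $\mathbb R^N$ and $L=\log N$. Constants $c,C$ do not depend on $N$.

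For $z\in\mathbb R^N$, let $u(z)$ be the unique number for which
$$\Psi(z)=\sigma\,(z-u(z))_+$$
has norm one. Let $f(z)$ be the fraction of sites in the support of $\Psi(z)$.

At an equilibrium $\phi\ne0$, and $z=G\phi/|\phi|$ satisfies $\Psi(z)=\phi/|\phi|$. Hence
$$z=G\Psi(z).\tag{S1}$$
Conversely, a solution of (S1) with $\Psi\cdot\mathbf 1>\sigma u/\sqrt N$ comes from exactly one equilibrium, namely
$$\phi=\frac{\Psi}{\Psi\cdot\mathbf 1-\sigma u/\sqrt N}.\tag{S2}$$
On a given support $A$, (S1) implies $(I-\sigma G_{AA})\Psi_A=-\sigma u\mathbf 1_A$. Almost surely, therefore, each support carries at most one solution, and no solution has a coordinate exactly at threshold.

The shell consists of the solutions in
$$B=\big\{z:\ W_2(\text{histogram of }z,\mathcal N(0,1))<1/L,\ \ |f(z)-f_S|<N^{-1/3},\ \ \max_i|z_i|<L\big\}.$$
We have $\gamma(B)\to1$. Uniformly on $B$, $u(z)\to u_S$, so (S2) gives $\phi=(\sqrt{Q_S}+o(1))\Psi$.

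We use three elementary facts.

**(a)** Suppose that $\tilde z$ has an asymptotically standard Gaussian histogram and $|z-\tilde z|\le e$, with $e$ small. Then $|\Psi(z)-\Psi(\tilde z)|\le Ce$, because $u\mapsto|(\tilde z-u)_+|$ has slope bounded away from zero near $u_S$.

Moreover, the supports differ on a fraction at most $Ce^{2/3}+o(1)$ of the sites. Indeed, such a site either lies within $\lambda$ of threshold or is displaced by more than $\lambda$ relative to it. This gives the bound $C\lambda+Ce^2/\lambda^2+o(1)$, and we take $\lambda=e^{2/3}$.

**(b)** Put $b=\zeta(f_S)/2$. Choose $\delta_*>0$ so that a Hamming ball of radius $\delta_*N$ contains at most $e^{bN/2}$ supports. Call two supports *near* if they are within this distance, and *far* otherwise.

There is $\theta>0$ such that $z,z'\in B$ with far supports satisfy $0\le\Psi(z)\cdot\Psi(z')\le1-\theta$. This holds because, for a Gaussian histogram, any $\delta_*N/2$ active sites contribute at least $c\delta_*^3$ to $|\Psi|^2$.

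**(c)** Fix $z\in B$, and let $g_1,\dots,g_K$ be independent standard Gaussian vectors. Except with probability $e^{-c(\tau)N}$, the histogram of $(z,g_1,\dots,g_K)$ is within $\tau$ of the standard Gaussian law. This follows from Gaussian concentration, since the distance has mean $o(1)$ and is $N^{-1/2}$-Lipschitz in the entries.

## II. Counting equilibria using the second moment

### A. Preliminaries

For each $z$, the vector $G\Psi(z)$ has law $\gamma$. The Kac–Rice formula [11, Thms. 6.2–6.4], applied on each support, gives for $h\ge0$
$$\mathbb E\sum_{z=G\Psi(z)}h(z,G)=\int\gamma(dz)\;\mathbb E\big[\,|\det J|\,h(z,G)\ \big|\ G\Psi(z)=z\big],\tag{S3}$$
where $J=I-G\nabla\Psi(z)$. Determinant estimates similar to the following appear in [5].

**Lemma 1.** *Fix $z$ and put $f=f(z)$. Condition on the restriction of $G$ to a subspace of bounded dimension that contains $\Psi(z)$, and suppose this restriction has bounded norm. Then*
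$$\mathbb E(\det J)^2\le N^Ce^{2N\zeta(f)} .$$
*If $z\in B$ and the subspace is the line through $\Psi(z)$, then also $\mathbb E|\det J|\ge N^{-C}e^{N\zeta(f)}$.*

*Proof.* Let the support $A$ have size $n=fN$. Let $V$ be the space of vectors supported on $A$ and orthogonal to $\Psi$. Differentiating $|\Psi|=1$ gives $\nabla\Psi=\sigma\Xi$, where $\Xi$ restricts a vector to $A$ and projects it onto $V$ along $\mathbf 1_A$. The nonzero singular values of $\Xi$ equal 1, except for one that lies in $[1,\sqrt N]$. Also,
$$\det J=\det(I-\sigma\,\Xi G|_V).$$

In suitable orthonormal bases of source and target, this is $\pm\det(U+Y)$, where:

- $U$ is deterministic, and differs from an orthogonal matrix by a term of bounded rank and norm $O(\sqrt N)$;
- $Y$ has independent centered entries of variance at most $\sigma^2/N$, except in one row, where the variance is at most $\sigma^2$.

Expand the determinant in minors of $Y$, which are mutually orthogonal in $L^2$. A minor of order $k$ has second moment at most $Nk!\,(\sigma^2/N)^k$. By the Cauchy–Binet formula, the squares of the complementary minors of $U$ sum to at most $N^C\binom nk$. The upper bound follows from
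$$\frac{n!}{(n-k)!}\Big(\frac{\sigma^2}N\Big)^k\le\prod_{m\le n}\max\Big(1,\frac{\sigma^2m}{N}\Big)\le Ce^{2N\zeta(f)} .$$

For the lower bound, note that $G|_V$ is independent of $G\Psi$. By Jensen's inequality, removing the extra variance of the exceptional row can only decrease $\mathbb E|\det|$. We are left with $\det(I-\sigma G')$, where $G'$ has size $n-1$ and independent $\mathcal N(0,1/N)$ entries.

Reduce $G'$ to Hessenberg form by an orthogonal similarity. The entries remain independent. They are Gaussian on and above the diagonal, and the subdiagonal is $\chi_{n-2}/\sqrt N,\dots,\chi_1/\sqrt N$. Averaging over all Gaussian entries except $G'_{1k}$ turns the determinant into
$$1-\sigma^kG'_{1k}\prod_{m=n-k}^{n-2}\frac{\chi_m}{\sqrt N}.$$
Take $k=n-\lceil N/\sigma^2\rceil$. Jensen's inequality, the symmetry of $G'_{1k}$ and $\mathbb E\chi_m\ge\sqrt{m-1}$ give the claim. ∎

### B. Average over the couplings

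Lemma 1 and (S3) give
$$\mathbb EP_S=e^{N\zeta(f_S)+O(N^{2/3})}.\tag{S4}$$

Now take a far pair $z,z'\in B$, and put $\rho=\Psi(z)\cdot\Psi(z')$. The pair $(G\Psi(z),G\Psi(z'))$ has the law $\gamma_\rho$ of two standard Gaussian vectors with correlation $\rho$. Since $\rho\le1-\theta$, rounding $\rho$ to a multiple $\rho_j$ of $1/N$ changes the density at $(z,z')$ by a bounded factor.

We apply the two-point Kac–Rice formula, the Cauchy–Schwarz inequality and Lemma 1. The expected number of far pairs with rounded overlap $\rho_j$ is at most
$$e^{2N\zeta(f_S)+O(N^{2/3})}\;\gamma_{\rho_j}\big(|\Psi(z)\cdot\Psi(z')-\rho_j|\le1/N\big).\tag{S5}$$
There are at most $e^{bN/2}P_S$ near pairs. Bounding the last factor of (S5) by one, we obtain $\mathbb EP_S^2\le e^{O(N^{2/3})}(\mathbb EP_S)^2$. The Paley–Zygmund inequality then gives
$$\Pr\big(P_S\ge\tfrac12\mathbb EP_S\big)\ge e^{-O(N^{2/3})}.\tag{S6}$$

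### C. Quenched complexity of the shell

Following the strategy of [12], we upgrade (S6) by a concentration inequality.

**Lemma 2.** *Let $X=\log\max(P_S,e^{bN})$. For large $N$, $\operatorname{Var}X\le NL^{11}$, and*
$$\Pr(X\ge\mathbb EX+t)\le e^{-t^2/(NL^{11})}\qquad(0\le t\le N).$$

We need Cartan's minimum-modulus estimate [13, Lecture 11], transferred from a disc to a strip by a conformal map. Let $h$ be $2\pi$-periodic and analytic in a fixed strip around the real axis. Put $m=\max_{\mathbb R}|h|$, and suppose $|h|\le Km$ in the strip, with $K\ge2$. Then
$$\operatorname{Leb}\{\alpha\in[0,2\pi]:|h(\alpha)|\le e^{-\lambda}m\}\le Ce^{-\lambda/(C\log K)}.\tag{S7}$$

*Proof of Lemma 2.* Fix all rows of $G$ except row $i$, and write that row as $\omega/\sqrt N$. In Steps 1–3, expectations are over the standard Gaussian vector $\omega$, and $\|\cdot\|$ is the Euclidean norm.

*Step 1: curves of partial solutions.* On a support $A$, the other $N-1$ equations are linear and homogeneous in $(z,u,\Psi)$, and almost surely they leave a plane. Imposing $|\Psi|=1$, the sign constraints and $z\in B$ leaves a possibly empty curve.

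Parametrize this curve by arc length in the variables $v=\Psi/\sqrt N$ and $y=z_i$. Then
$$\|v\|=1,\qquad v^Tv'=0,\qquad \|v'\|^2+y'^2=1,\qquad |y|<L.$$
The remaining equation is $\omega^Tv-y=0$. Its derivative along the curve is $\ell=\omega^Tv'-y'$, which is independent of $\omega^Tv$.

Let $\Lambda$ be the total length of all the curves, and let $\gamma_1$ be the scalar Gaussian density. Rice's formula gives $\mathbb EP_S=\int\gamma_1(y)\,\mathbb E|\ell|\le\Lambda$. Introduce the weighted count
$$F=\sum_{\text{solutions}}\frac{1-\cos\ell}{|\ell|}=\sum_AF_A .$$
It satisfies $0\le F_A\le1$ and $F\le P_S$. Since $\cos y'\le e^{-y'^2/2}$,
$$\mathbb EF=\int\gamma_1(y)\big(1-e^{-\|v'\|^2/2}\cos y'\big)\ge ce^{-L^2}\Lambda .$$
In particular $\log\Lambda\le CN$, because $F\le2^N$.

*Step 2: Hermite expansion.* Let $F^{(p)}$ be the Hermite component of $F$ of degree $p$. If $\tilde\omega$ is a standard Gaussian vector having correlation $\nu\in(0,1)$ with $\omega$, then
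$$\mathbb EF(\omega)F(\tilde\omega)=\sum_p\nu^p\,\mathbb E(F^{(p)})^2 .$$

Compute the contribution of two curves by Rice's formula. Its Jacobian cancels the factors $1/|\ell|$. Write the two delta functions and the cosines in Fourier form. The integrand along the curves becomes a finite sum of integrals over $(k,\tilde k)\in\mathbb R^2$ of a phase times
$$\exp\big(-\tfrac12\|\xi\|^2-\tfrac12\|\tilde\xi\|^2-\nu\,\xi^T\tilde\xi\big),\qquad \xi=kv+jv',\quad\tilde\xi=\tilde k\tilde v+\tilde j\tilde v',$$
where $j,\tilde j\in\{0,\pm1\}$.

For far supports, $|v^T\tilde v|\le1-\theta$. These integrals are then analytic and uniformly bounded for complex $|\nu|\le1+\theta$. By Cauchy's estimate, far pairs contribute at most $C\Lambda^2(1+\theta)^{-p}$ to $\mathbb E(F^{(p)})^2$.

By the Cauchy–Schwarz inequality, the absolute contributions of near pairs, summed over all $p$, are at most
$$e^{bN/2}\sum_A\mathbb EF_A^2\le e^{bN/2}\Lambda .$$

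Suppose that $\Lambda\ge e^{bN}$. Let $H$ be the truncation of $F/\Lambda$ at degree $\lfloor bN/(2\log(1+\theta))\rfloor$. The preceding bounds give
$$\mathbb E(H^{(p)})^2\le C(1+\theta)^{-p},\qquad \mathbb E(F/\Lambda-H)^2\le Ce^{-bN/2},\qquad \mathbb EH\ge ce^{-L^2}.$$

*Step 3: small values are rare.* Take an independent copy $\omega^*$ of $\omega$, and set
$$h(\alpha)=H(\omega\cos\alpha+\omega^*\sin\alpha).$$
The component $H^{(p)}$ gives a trigonometric polynomial of degree at most $p$. On $|\operatorname{Im}\alpha|\le\alpha_0$, it is bounded by $\sqrt{2p+1}\,e^{p\alpha_0}$ times its root mean square on the real axis.

With $\alpha_0=\frac14\log(1+\theta)$, summing over $p$ shows that the supremum of $|h|$ on the strip has bounded expectation. This supremum is therefore at most $e^{3L^2}$, except with probability $Ce^{-3L^2}$.

For each real $\alpha$, the variables $h(\alpha)$ and $h(\alpha+\pi/2)$ are independent copies of $H$. Average over $\alpha$, and apply (S7) with $\log K=5L^2$ and $\lambda=L^5/2$. This gives
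$$\Pr\big(|H|\le2e^{-L^5}\big)\,\Pr\big(|H|\ge\tfrac12\mathbb EH\big)\le Ce^{-3L^2}+Ce^{-cL^3}.$$
The second factor is at least $ce^{-2L^2}$ by the Paley–Zygmund inequality. Hence, whenever $\Lambda\ge e^{bN}$,
$$\Pr\big(P_S<e^{-L^5}\Lambda\big)\le Ce^{-L^2}.$$

*Step 4: combining the rows.* The variable $X_i=\log\max(\Lambda,e^{bN})$ does not depend on $\omega$. We have shown that:

- $|X-X_i|\le CN$;
- $\Pr(X-X_i>t)\le e^{-t}$ for $t\ge0$, by Markov's inequality;
- $\Pr(X-X_i<-L^5)\le Ce^{-L^2}$, which is trivial when $\Lambda<e^{bN}$.

Consequently $\operatorname{Var}_\omega X\le CL^{10}$, and
$$\mathbb E_\omega e^{\lambda(X-\mathbb E_\omega X)}\le e^{C\lambda^2L^{10}}\qquad(0\le\lambda\le L^{-5}).$$
By Jensen's inequality, the same bounds hold for the martingale increments obtained by revealing the rows one at a time. Summing the variances and applying Chernoff's bound proves the lemma. ∎

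Take $t=N^{6/7}$ in Lemma 2 and compare with (S4) and (S6). This forces $\mathbb EX\ge N\zeta(f_S)-2N^{6/7}$. Since $b<\zeta(f_S)$, the variance bound gives $\log P_S\ge N\zeta(f_S)-o(N)$ whp. Markov's inequality and (S4) give the matching upper bound.

## III. Geometry of the equilibria

Under $\gamma_\rho$, the overlap $\Psi(z)\cdot\Psi(z')$ concentrates exponentially at $g(\rho)$, uniformly in $\rho$. The last factor of (S5) is therefore exponentially small unless $\rho_j$ is close to a fixed point of $g$ in $[0,1-\theta]$. The only candidate is $\rho_S$.

Near pairs are also an exponentially small fraction of the $P_S^2$ pairs. Markov's inequality and the lower bound on $P_S$ complete the proof of Theorem 1. ∎

Let $\bar\Psi$ be the average of $\Psi$ over the shell. Then $|\bar\Psi|^2\to\rho_S$ and $|\bar\phi-\sqrt{Q_S}\,\bar\Psi|\to0$. The covariance of $\Psi$ over the shell has squared Hilbert–Schmidt norm equal to the pair average of $[(\Psi-\bar\Psi)\cdot(\Psi'-\bar\Psi)]^2$, which tends to zero. Hence, in probability,
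$$\sup_{|v|\le1}\ \frac1{P_S}\sum_{\text{shell}}\big[(\Psi-\bar\Psi)\cdot v\big]^2\to0.\tag{S8}$$

The next lemma links the equilibria to the dynamics. It uses sequential Gaussian conditioning, as in [14].

**Lemma 3.** *Fix $K$ and $\tau>0$. Let $v_1$ be deterministic, and let each $v_k$ be a function of $Gv_1,\dots,Gv_{k-1}$. Suppose the norms $|v_k|$ are bounded whp. Then whp the following holds for all but an exponentially small fraction of the shell. The histogram of $(z,Gv_1,\dots,Gv_K)$ is within $\tau$ of the centered Gaussian law whose covariance is the Gram matrix of $(\Psi(z),v_1,\dots,v_K)$.*

*Proof.* Fix $z\in B$ and condition on $G\Psi(z)=z$. Orthonormalize $\Psi,v_1,\dots,v_K$ in this order, choosing an arbitrary new direction whenever a vector is linearly dependent on its predecessors.

Each new direction is determined by the images of the earlier ones. The new images $g_1,\dots,g_K$ are therefore independent standard Gaussian vectors. Each $Gv_k$ is a combination of $z,g_1,\dots,g_K$ whose coefficients are the coordinates of $v_k$. By (c), the probability that the norms are bounded and the conclusion fails is at most $e^{-cN}$.

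By (S3), the Cauchy–Schwarz inequality and Lemma 1, the expected number of such failures is at most $e^{N(\zeta(f_S)-c/2+o(1))}$. This is exponentially smaller than $P_S$. ∎

## IV. Dynamical mean-field theory

### A. Elimination of the mean input

Set
$$r(t)=\sigma\int_0^te^{-(t-s)}\phi(s)\,ds,\qquad \xi=e^{-t}x(0)+Gr .$$
Then $x=\xi+m\mathbf 1$, where $\dot m=-m+\sqrt N(1-\phi\cdot\mathbf 1)$ and $m(0)=0$.

Let $m_*(\xi)$ be the shift for which $\Pi(\xi)=(\xi+m_*)_+$ has mean one. The map $\Pi$ is the projection onto the convex set $\{\phi\ge0,\ \phi\cdot\mathbf 1=1\}$, so it is 1-Lipschitz. The same holds for its analogue on square-integrable random variables.

We have $-|\xi|^2/4\le m_*\le1+|\xi|$. The variable $m$ decreases when it is above $\max(0,m_*)$ and increases when it is below $\min(0,m_*)$. Thus $|\phi(t)|\le1+2\sup_{s\le t}|\xi(s)|$. When $\|G\|\le3$, Gronwall's inequality bounds $|\xi|$, $|\dot\xi|$ and $|m|$ on $[0,T]$, uniformly in $N$.

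The slope of $m\mapsto(\xi+m)_+\cdot\mathbf 1$ is the active fraction. By the Cauchy–Schwarz inequality, on this bounded set it is at least $c$ wherever the mean is at least $1/2$. It follows that $m_*$ is Lipschitz in time and that
$$\tfrac{d}{dt}|m-m_*|\le-c\sqrt N\,|m-m_*|+C .$$
Hence $|\phi-\Pi(\xi)|\le C(N^{-1/2}+e^{-c\sqrt Nt})$.

Up to an error with vanishing time integral, $r$ therefore obeys
$$\dot r=-r+\sigma\Pi\big(e^{-t}x(0)+Gr\big).$$
This field is Lipschitz uniformly in $N$. Its Euler scheme thus approximates $r$ to any prescribed accuracy, with a number of steps independent of $N$. The Euler iterates satisfy the hypotheses of Lemma 3.

Put $a=|r|$ and $\kappa=r\cdot\bar\Psi\ge0$. Define $u(a)$ by $aM_1(u(a))=1$, and let
$$Q(a)=a^2M_2(u(a)),\qquad \Gamma(\kappa,a)=\sigma a\,W(\kappa/a;u_S,u(a)).$$
If $X$ is a centered Gaussian with variance $a^2$ and covariance $\kappa$ with $Z$, then $Q=\mathbb E\,\Pi(X)^2$ and $\Gamma=\mathbb E\,\sigma(Z-u_S)_+\Pi(X)$.

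By Lemma 3 and (S8), some member of the shell has a Gaussian joint histogram with the images of the Euler iterates, and has the same overlaps as $\bar\Psi$ with $r$ and $\phi$ at the grid times, up to small errors. Refining the grid, we obtain whp, uniformly on $[1,T]$,
$$|\phi|=\sqrt{Q(a)}+\mathrm{err},\qquad \phi\cdot\bar\Psi=\Gamma(\kappa,a)+\mathrm{err},\tag{S9}$$
where $|\mathrm{err}|\le Cx_{\max}e^{-t}+o(1)$ and $C$ depends only on $\sigma$. Since $\dot r=-r+\sigma\phi$, it follows that
$$\dot a\le-a+\sigma\sqrt{Q(a)}+\mathrm{err},\qquad \dot\kappa=-\kappa+\sigma\Gamma(\kappa,a)+\mathrm{err}.\tag{S10}$$

### B. Confinement

**Lemma 4.** *$Q$ is strictly increasing. For $0<\kappa<a$, $\Gamma$ is increasing in $\kappa$ and strictly decreasing in $a$.*

*Proof.* The function $u(a)$ is increasing, and $Q=M_2/M_1^2$. The logarithmic derivative of this ratio in $u$ is $2(M_0/M_1-M_1/M_2)$, which is positive by the Cauchy–Schwarz inequality. Monotonicity in $\kappa$ follows from $\partial_\rho W=\Pr(Z>u,Z'>u')$.

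For the last claim, write $X=\kappa Z+\sqrt\lambda\,Y$, where $\lambda=a^2-\kappa^2$ and $Y$ is an independent standard Gaussian. Write $\Pi(X)=(X+m)_+$, and let $p$ be the density of $X$ at $-m$. Differentiating $\mathbb E\,\Pi(X)=1$ with the heat equation gives
$$p/2+\Pr(X>-m)\,\partial_\lambda m=0 .$$
With $\psi=\sigma(Z-u_S)_+$, the same calculation gives
$$\partial_\lambda\Gamma=\frac p2\Big(\mathbb E[\psi\mid X=-m]-\mathbb E[\psi\mid X>-m]\Big).$$
This is negative, because $\mathbb E[\psi\mid X=x]$ is strictly increasing in $x$. ∎

*Proof of Theorem 2.* The ratio $\sigma\sqrt{Q(a)}/a=\sigma\sqrt{M_2(u(a))}$ is strictly decreasing and equals one at $a_S$. By (S10), for any $\tau_1>0$ we have $a\le a_S+\tau_1$ after a time depending only on $\sigma$, $x_{\max}$ and $\tau_1$. From then on, Lemma 4 gives
$$\dot\kappa\ge-\kappa+\sigma\Gamma(\kappa,a_S+\tau_1)+\mathrm{err}.$$
As $\tau_1\to0$, the drift converges uniformly on $[0,a_S\rho_S]$ to $a_Sg(\kappa/a_S)-\kappa$. This limit is positive for $0\le\kappa<a_S\rho_S$.

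Given $\tau_2>0$, choose $\tau_1$ small enough. Then $\kappa$ exceeds $a_S\rho_S-\tau_2$ after a further time independent of $T$, and stays above that value. By (S9) and Lemma 4, up to the same errors,
$$|\phi|^2\le Q(a_S+\tau_1),\qquad \phi\cdot\bar\phi\ge\sqrt{Q_S}\;\Gamma(a_S\rho_S-\tau_2,\ a_S+\tau_1).$$
As $\tau_1,\tau_2\to0$, the right-hand sides tend to $Q_S$ and $q_S$. ∎

### C. The chaotic steady state

Assume (H). The limiting autocorrelation of $r$ is
$$\Delta(s)=\frac{\sigma^2}2\int e^{-|s-s'|}C(s')\,ds' .$$
Lemma 3, applied at two times, gives $\Delta(0)=a_D^2$ and $C(s)=a_D^2W(\Delta(s)/a_D^2;u_D,u_D)$.

Let $\mathcal D_S$, $\mathcal D_D$ and $\mathcal D_\times$ denote $\sigma^2W(\rho;u,u')-\rho$ for $(u,u')=(u_S,u_S)$, $(u_D,u_D)$ and $(u_S,u_D)$, respectively. Then $\rho(s)=\Delta(s)/a_D^2$ obeys the usual DMFT equation $\rho''=-\mathcal D_D(\rho)$. It starts at rest at 1 and tends to $\rho_D=\sigma^2q_D/a_D^2\in(0,1)$. Hence, using conservation of energy,
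$$\mathcal D_D(\rho_D)=0,\qquad\int_{\rho_D}^1\mathcal D_D(\rho)\,d\rho=0.\tag{S11}$$

Since $C\le Q_D$ and $C$ is not constant, $a_D^2=\Delta(0)<\sigma^2Q_D$. Thus $u_D<u_S$, $a_D<a_S$ and $Q_D<Q_S$.

Put $\bar\rho=\sqrt{\rho_S\rho_D}$. Realize two standard Gaussians with correlation $\bar\rho$ as $\sqrt{\rho_S}\,Y$ and $\sqrt{\rho_D}\,Y$ plus independent noises. Conditioning on $Y$ and using the Cauchy–Schwarz inequality gives
$$\sigma^2W(\bar\rho;u_S,u_D)\le\sigma^2\sqrt{W(\rho_S;u_S,u_S)\,W(\rho_D;u_D,u_D)}=\bar\rho .$$

Equality would make the two conditional means proportional as functions of $Y$. Their second derivatives are Gaussian bumps with center $u/\sqrt\rho$ and variance $(1-\rho)/\rho$. Proportionality would therefore force $u_S=u_D$, which is false. Hence $\mathcal D_\times(\bar\rho)<0$.

The function $\mathcal D_\times$ is convex and positive at 0. It thus has exactly one zero $\rho_\times$ in $(0,\bar\rho)$. For the flow $\dot\rho=\mathcal D_\times(\rho)$, this zero attracts an interval from 0 to slightly beyond $\bar\rho$.

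By (S10), $\kappa/a_D$ follows this flow at late times, with arbitrarily small errors. It also enters the attracted interval. Indeed, the average of $r$ over a long, late window has squared norm close to $\Delta(\infty)=a_D^2\rho_D$. Since $|\bar\Psi|^2\to\rho_S$, the average of $\kappa/a_D$ over that window is at most $\bar\rho$ plus an arbitrarily small error.

We conclude that $\kappa\to a_D\rho_\times$, and (S9) gives $\phi\cdot\bar\phi\to q_\times$.

The inequality $\rho_\times<\bar\rho$ says that $q_\times<\sqrt{q_Sq_D}$. Theorem 2 gives $a_D\rho_\times\ge a_S\rho_S$. Equality is impossible, because Lemma 4 gives
$$\sigma\Gamma(a_S\rho_S,a_D)>\sigma\Gamma(a_S\rho_S,a_S)=a_S\rho_S .$$
Hence $q_\times>q_S$. This also forces $q_D>q_S$, which proves (4).

### D. The onset of chaos

Let $\eta\to0$, and write $d=1-\rho$, with the corresponding subscripts. The critical expansion of the autocorrelation equation goes back to [3].

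The derivative $\partial_\rho^2W$ is the bivariate Gaussian density at the thresholds. Integrating it twice gives, as $u,d\to0$,
$$\sigma^2W(1-d;u,u)=\sigma^2M_2(u)-\sigma^2M_0(u)\,d+(c_0+o(1))\,d^{3/2},\qquad c_0=\frac{2\sqrt2}{3\pi}.\tag{S12}$$
In particular $\sqrt{d_S}\sim\eta/c_0$.

By (4), we have $d_D,d_\times<d_S$ and $u_S-u_D=O(\eta^2)$. With $k=\sigma^2M_2(u_D)-1$, it follows that
$$\mathcal D_D=k-(1+o(1))\,\eta d+(c_0+o(1))\,d^{3/2}.$$
The two conditions (S11) then yield
$$c_0\sqrt{d_D}\sim\tfrac56\eta,\qquad k\sim\tfrac16\eta d_D\sim\tfrac{25}{216}\eta d_S .$$

Since $|(Z-u_S)_+-(Z-u_D)_+|\le u_S-u_D$, polarization gives
$$\mathcal D_\times=\tfrac12(\mathcal D_S+\mathcal D_D)+O(\eta^4).$$
Every limit point $y$ of $\sqrt{d_\times/d_S}$ therefore solves $y^2-y^3=25/432$. The inequality $\rho_\times<\bar\rho$ gives $y^2\ge61/72$, which selects the largest root.

Finally,
$$R^2=Q_Sd_S,\qquad Q_D-q_D=\frac{a_D^2}{\sigma^2}(k+d_D),\qquad q_S+q_D-2q_\times=Q_S(2d_\times-d_S-d_D)+o(\eta^2).$$
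This gives (5) and completes the proof of Theorem 3. ∎

## V. Typical equilibria near the transition

Expanding the definitions gives
$$\eta=\varepsilon/\sqrt2+O(\varepsilon^2),\qquad \zeta(f_S)=\varepsilon^2/16+O(\varepsilon^3).$$
In this section, constants multiplying powers of $\eta$ do not depend on $\eta$, and $N\to\infty$ is taken first. We may restrict attention to solutions with $|z|\le3$.

### A. Bounding the active fraction

Fix $f\ge1/2$ and put $\beta=\sigma^2f$. Then $u(z)$ is bounded, and we round it to a grid of mesh $1/N$.

Sum over supports, and apply Chernoff's bound with multiplier $(\beta-1)/2$ to the constraint $\sum_i(z_i-u)_+^2=N/\sigma^2$. Let $\Phi$ be the Gaussian distribution function. An inactive site contributes $\Phi(u)$, and an active site contributes
$$\int_0^\infty\gamma_1(x+u)\,e^{-(\beta-1)x^2/2}\,dx\le\beta^{-1/2}\,\Phi(-u/\sqrt\beta).$$
We have $(\beta-1)/(2\sigma^2)-(f/2)\log\beta=-\zeta(f)$, which cancels the determinant in (S3). The expected number of solutions with active fraction $f$ therefore has exponential rate at most
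$$\sup_u\Big\{(1-f)\log\frac{\Phi(u)}{1-f}+f\log\frac{\Phi(-u/\sqrt\beta)}{f}\Big\}.$$

For $u\le0$ the expression is nonpositive, since $\Phi(-u/\sqrt\beta)\le1-\Phi(u)$. For $u>0$, concavity of $\log\Phi$ bounds it by $\sqrt{2/\pi}\,u\,(1-f-\sqrt f/\sigma)$.

Let $f_+=\frac12+O(\eta)$ solve $1-f=\sqrt f/\sigma$. Whp only $e^{o(N)}$ solutions have $f\ge f_+$. All the others have $\zeta(f)\le C\eta^2$.

### B. Comparison with Gaussian vectors

Define $v_0=\mathbf 1$ and $v_{k+1}=\Psi(Gv_k)$. By Lemma 3, both $v_k\cdot v_l$ for $l>k$ and $v_k\cdot\bar\Psi$ converge to the $k$-th iterate of $g$ at $\sigma M_1(u_S)<1$. These iterates tend to $\rho_S$. Hence
$$\Big|\frac1K\sum_{k=1}^Kv_k-\bar\Psi\Big|\to0\qquad(N\to\infty,\text{ then }K\to\infty).\tag{S13}$$

Take $K$ large, depending on $\eta$, and condition on $Gv_0,\dots,Gv_K$. Let $e_j$ be the Gram–Schmidt basis of $v_0,\dots,v_K$, and put $g_j=Ge_j$. Decompose a candidate solution as
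$$z=\sum_jc_jg_j+s\,\omega,\qquad c_j=\Psi(z)\cdot e_j,\qquad s^2=1-\sum_jc_j^2 .$$

A solution with $s<s_0$ is within $Cs_0$ of one of finitely many vectors with Gaussian histogram. By (a), there are at most $e^{bN}$ such solutions if $s_0=s_0(\eta)$ is small enough.

Now let $s\ge s_0$. Let $\Omega$ be the set of $\omega$ for which $(g_0,\dots,g_K,\omega)$ has a standard Gaussian histogram, with a vanishing tolerance chosen so that $\gamma(\Omega)\ge1/2$. Define the cost
$$I(z)=\tfrac12\operatorname{dist}(\omega,\Omega)^2 .$$

The conditional Kac–Rice density is Gaussian, with mean $\sum_jc_jg_j$ and variance $s^2$. Rounding the $c_j$ to a grid of mesh $1/N$ changes it by a bounded factor. By Gaussian isoperimetry and Lemma 1, the expected number of solutions with active fraction $f$ and cost at least $I$ is at most
$$e^{N(\zeta(f)-I+o(1))}.\tag{S14}$$

Compare these counts with Theorem 1. Whp, all equilibria except an exponentially small multiple of $P_S$ satisfy
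$$f<f_+,\qquad s\ge s_0,\qquad I(z)\le\zeta(f)-\zeta(f_S)+\eta^3\le C\eta^2 .\tag{S15}$$

### C. Proof of Theorem 4

Take a solution satisfying (S15), and replace $\omega$ by a nearest point of $\Omega$. This produces a vector $\tilde z$ at distance $e=s\sqrt{2I}$ from $z$. The pair $(\tilde z,Gv_k)$ has an asymptotically Gaussian histogram, with unit variances and correlation $\Psi(z)\cdot v_k$.

Put $\delta_k=\sqrt{1-\Psi(z)\cdot v_k}=|\Psi(z)-v_k|/\sqrt2$. By (a),
$$\delta_{k+1}=\mathcal T(\delta_k)+O(e)+o(1),\qquad \mathcal T(\delta)=\sqrt{1-g(1-\delta^2)}.\tag{S16}$$
The map $\mathcal T$ is increasing. The ratio $\mathcal T(\delta)^2/\delta^2$ is decreasing, by convexity of $g$. By (S12), this ratio equals $1+\eta-(c_0+o(1))\delta$ for small $\delta$ and $\eta$.

We have $s\le\sqrt2\,\delta_k$ for every $k\le K$, so $e\le C\eta\delta_k$. For a large constant $C_1$, (S16) then gives $\delta_{k+1}\le(1-\eta)\delta_k$ as long as $\delta_k\ge C_1\eta$. For large $K$ this forces $s\le C\eta$, and hence $e\le C\eta^2$.

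By (a), $|f-f_S|\le C\eta^{4/3}$. Since $\zeta'=O(\eta)$ in this range,
$$\zeta(f)-\zeta(f_S)\le C\eta^{7/3}.$$
Together with (S14) and Theorem 1, this proves the formula for $\log P_{\mathbf w}$.

Inserting this estimate in (S15) improves the error to $e\le C\eta^{13/6}=o(\eta^2)$. On the other hand, for fixed small $\tau'>0$:

- $\mathcal T(\delta)-\delta\le-c(\tau')\eta^2$ for $\delta\ge(1+\tau')\sqrt{d_S}$;
- $\mathcal T(\delta)-\delta\ge c(\tau')\eta^2$ at $\delta=(1-\tau')\sqrt{d_S}$.

The sequence starts above the interval between these two values, because $\delta_0^2\ge1-\sqrt{f_+}$. Since $\mathcal T$ is increasing, $\delta_k$ enters the interval after a number of steps independent of $K$, and stays there.

Averaging over $k$ and using (S13), we get
$$\Psi\cdot\bar\Psi=\rho_S+O(\tau'd_S).$$
By (S2) and (a), $\phi=(\sqrt{Q_S}+o(\eta^2))\Psi$. Since $R^2=Q_Sd_S$ is of order $\eta^2$, choosing $\tau'$ and then $\eta$ small proves the geometric statement. ∎
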